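# A short proof of Ringel's classification of concave higher Auslander Nakayama algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ringel classified the concave linear Nakayama algebras that are higher Auslander algebras by monotone sequences of odd numbers. We give a short, elementary proof. A linear Nakayama algebra is encoded by a plane tree. The higher Auslander condition makes this tree a comb, concavity becomes a single inequality, and Ringel's numbers record the positions of the teeth. We also recover Ringel's construction of these algebras and his formulas for their summits.

## 1. Introduction

Fix a field. A *linear Nakayama algebra* $A$ is the quotient of the path algebra of a linearly oriented quiver of type $\mathbb A_n$ by an admissible ideal. We assume $n\ge2$, which excludes only the semisimple case. Number the simple modules $S_1,\dots,S_n$ so that the projective cover $P_b$ of $S_b$ has composition factors $S_b,S_{b-1},\dots$ from the top.

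The lengths $\ell_b=|P_b|$ form the *Kupisch series*. The algebra is *concave* if this series first weakly increases and then weakly decreases. The $P_b$ of maximal length are the *summits*, ordered by their index. The algebra is a *higher Auslander algebra* if its global and dominant dimensions are equal.

An indecomposable module $M$ is *odd* or *even* according to the parity of $\operatorname{pd}M$. Its *characteristic* $\operatorname{char}M$ is the list of projective dimensions of its composition factors, from socle to top, with any even entry replaced by $\operatorname{pd}M$. The characteristic of the zero module is the empty list.

**Main Theorem** (Ringel [R2, Theorems 1 and 1′]). *Let $d\ge1$. For a concave higher Auslander algebra $A$ of global dimension $d$, with first summit $P$, put*
$$Z(A)=\begin{cases}\operatorname{rad}P/\operatorname{soc}P&\text{if } d\text{ is odd},\\ \operatorname{rad}^2P&\text{if } d\text{ is even}.\end{cases}$$
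*Then $Z(A)$ is odd or zero. The map $A\mapsto\operatorname{char}Z(A)$ is a bijection from the isomorphism classes of these algebras onto the sequences $(c_1,\dots,c_u)$, $u\ge0$, of positive odd numbers satisfying*
$$d\ge c_1\ge\dots\ge c_u\quad(d\text{ odd}),\qquad\qquad c_1<\dots<c_u<d\quad(d\text{ even}).$$

### Previous work

Ringel's proof starts from Madsen's maximum principle. It develops a subfactor formula, two rotation operators on characteristic sequences, ascent algebras, partial $d$-closures and memory piles. It then treats each parity by induction along the descent piles.

Shen [S] later characterized the minimal Auslander–Gorenstein Nakayama algebras, which include the higher Auslander ones, by the shape and colouring of their resolution quivers. His proof is an induction through Sen's syzygy filtered algebras (see [Se]). It tracks injective objects, colours and homological dimensions under that reduction, and it uses earlier criteria for finite global and selfinjective dimension. Han, Shen and Zhou [HSZ] deduce from Shen's criterion a strict monotonicity of projective dimensions for even $d$.

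The function $f$ used below goes back to Gustafson [G] and underlies the resolution quiver [R1]. The use of distances in an ordered tree to compute projective dimensions comes from Klász, Marczinzik, Mellit, Rubey and Stump [KMMRS].

### What is new

The contribution is the proof, which has two steps.

1. We show directly that the tree of a higher Auslander algebra is a comb (Proposition 3). This statement is the tree form of Shen's criterion for linear algebras. Here it follows from one short counting argument for each parity, with no reduction to other algebras and no induction on $d$.
2. We read concavity and Ringel's invariant off the comb (Section 4). This replaces all of the machinery of [R2] listed above.

Section 5, which is not needed for the Main Theorem, proves Ringel's supplementary Theorems 2, 2′, 3 and 3′. It also counts all linear Nakayama higher Auslander algebras, concave or not.

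We use no result of [R2] or [S]. Besides the textbook description of Nakayama algebras and their modules [ASS, Chapter V], we use only the fact that an algebra and its opposite have the same dominant dimension [M].

## 2. The tree of an algebra

Put $f(b)=b-\ell_b$. The isomorphism classes of linear Nakayama algebras with $n$ simple modules correspond to the weakly increasing functions $f$ on $\{1,\dots,n\}$ with $f(1)=0$ and $f(b)\le b-2$ for $b\ge2$.

The indecomposable modules are the intervals $[a,b]$ with $f(b)\le a<b$. The module $[a,b]$ has composition factors $S_{a+1},\dots,S_b$ from socle to top. It is injective if and only if $b=n$ or $f(b+1)>a$. With the convention $[a,a]=0$, we have
$$S_b=[b-1,b],\qquad P_b=[f(b),b],\qquad \Omega[a,b]=[f(b),a].$$

Let $T$ be the tree on $\{0,\dots,n\}$ with root $0$ in which $f(b)$ is the parent of $b$. Order siblings from left to right by size. The *level* of a vertex is its distance from the root, and $e_l$ denotes the last vertex of level $l$.

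Since $f$ is weakly increasing, the vertices are numbered level by level, from left to right. Conversely, numbering any plane rooted tree in this way gives a weakly increasing parent function. The equality $f(b)=b-1$ holds exactly when $b$ is first on its level and its parent is last on the preceding level. So our algebras correspond bijectively to the plane rooted trees with at least three vertices that satisfy

> **(C)** For $l\ge1$, the first vertex of level $l+1$, if there is one, is not a child of $e_l$.

For $a<n$, put $g(a)=\max\{b: f(b)\le a\}$. The description of injective modules gives two facts.

* $P_b$ is injective if and only if $b$ is the last child of its parent.
* The indecomposable injectives are the modules $[a,g(a)]$ with $a<n$. Such a module is non-projective if and only if $a$ is a leaf.

There is always a leaf other than $n$, namely $n-1$.

**Lemma 1.** $\operatorname{pd}[a,b]=\operatorname{dist}_T(a,b)-1$.

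*Proof.* Put $x_0=b$, $x_1=a$ and $x_{i+2}=f(x_i)$. The successive syzygies are $[x_{i+1},x_i]$ until one vanishes. Thus the projective dimension $s$ is finite and
$$x_0>x_1>\dots>x_{s+1}=x_{s+2}.$$
The chains of ancestors $x_0,x_2,\dots$ and $x_1,x_3,\dots$ therefore first meet at $x_{s+1}$. Together they form the path from $a$ to $b$, which has $s+2$ vertices. ∎

In particular, $[a,b]$ is odd when $a$ and $b$ lie on the same level, and the simple modules $[e_l,e_l+1]$ are even.

**Lemma 2.** *$A$ is a higher Auslander algebra of global dimension $d$ if and only if every leaf $a\ne n$ satisfies the following condition, where $x_0=g(a)$, $x_1=a$ and $x_{i+2}=f(x_i)$:*

> **(H)** $\operatorname{dist}(a,g(a))=d+1$, and $x_0,\dots,x_{d-1}$ are last children.

*Proof.* Condition (H) says that $[a,g(a)]$ has projective dimension $d$ and that the first $d$ terms $P_{x_0},\dots,P_{x_{d-1}}$ of its minimal projective resolution are injective. The lemma follows from three standard observations.

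* The global dimension $s$ is finite and is attained by an injective module. Indeed, an embedding $M\subseteq I$ induces a surjection $\operatorname{Ext}^s(I,-)\to\operatorname{Ext}^s(M,-)$.
* By [M] and duality, the dominant dimension is at least $d$ exactly when the first $d$ terms of the minimal projective resolution of every injective module are injective.
* The last nonzero term of the minimal projective resolution of a non-projective module is not injective, since otherwise it would split off. ∎

Under (H), the proof of Lemma 1 shows that the path from $a$ to $g(a)$ consists of $x_0,\dots,x_{d+1}$. It turns at the vertex $p=x_{d+1}$, whose two children on the path are $x_d<x_{d-1}$. In particular, **$x_d$ is not a last child**.

## 3. Combs

From now on put
$$k=\lceil d/2\rceil,\qquad r=\lfloor d/2\rfloor .$$

A *$d$-comb* is a plane rooted tree made of a *spine* and $u+1\ge1$ *teeth*. The spine is the path $v_0,\dots,v_L$ from the root to the last vertex $n$. Tooth $i$, for $0\le i\le u$, is a path of $k$ further vertices whose first vertex is a child of $v_{j_i}$. We require:

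* for odd $d$, all teeth lie to the left of the spine;
* for even $d$, all teeth lie to the right of the spine, and the $j_i$ are distinct.

We call $j_i$ the *foot* of tooth $i$. We number the teeth from the outside inwards, so that $j_0\le\dots\le j_u$. Tooth $i$ meets the levels $j_i+1,\dots,j_i+k$. In both parities, the requirement that $v_L$ be the last vertex amounts to
$$L\ge j_u+r+1.\tag{1}$$

Here are the combs of Ringel's algebras $H_3(3,1)$ and $H_4(1,3)$.

```
  d = 3, feet 0,1,1       d = 4, feet 0,1,2

    ┌────────0              0────────┐
    │        │              │        │
    1  ┌──┬──2              1─────┐  2
    │  │  │  │              │     │  │
    3  4  5  6              3──┐  4  5
       │  │  │              │  │  │
       7  8  9              6  7  8
                            │  │
                            9  10
                            │
                            11
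```

**Proposition 3.** *$A$ is a higher Auslander algebra of global dimension $d$ if and only if $T$ is a $d$-comb. In that case the leaf $a$ of a tooth with foot $j$ satisfies*
$$g(a)=e_{j+r+1}.\tag{2}$$

*Proof.* Suppose that (H) holds for all leaves $a\neq n$. Cut the edge between each non-last child and its parent. The tree falls into paths, which we call *strands*. Each strand starts at the root or at a non-last child, and ends in a leaf. Hence there are as many non-last children as leaves $a\ne n$.

*Let $d$ be odd.* By (H), the strand of a leaf $a\ne n$ is $x_d,x_{d-2},\dots,x_1$. It has exactly $k$ vertices and starts at a non-last child of $p$. On the other hand, $p,x_{d-1},\dots,x_2,x_0$ are $k+1$ vertices of a single strand, and this can only be the strand of $n$. So all other strands have $k$ vertices and are attached on the left of the strand of $n$. Thus $T$ is a $d$-comb.

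*Let $d$ be even.* By (H), the vertices $p,x_{d-1},\dots,x_3,x_1$ lie on the strand of $a$. So each leaf $a\ne n$ has, on its own strand and at distance $k$, a *branch vertex* $p$, meaning a vertex with at least two children. Distinct leaves give distinct $p$, and each $p$ has a non-last child. By the count above, this accounts for all non-last children.

Hence these $p$ are all the branch vertices, and each has exactly two children. The right child starts an unbranched path of $k$ vertices that ends in a leaf other than $n$. All branch vertices therefore lie on the leftmost path from the root, and this path ends in the only remaining leaf, $n$. Thus $T$ is a $d$-comb.

Conversely, let $T$ be a $d$-comb, and let $a$ be the leaf of a tooth with foot $j$. It lies on level $j+k$, and level $j+r+1$ exists by (1). We verify (2) and (H).

*Let $d$ be odd.* The vertices to the left of $a$ on its level belong to teeth with feet at most $j$, so they are leaves. Hence $g(a)=e_{j+k}=v_{j+k}$. The path from $a$ to $g(a)$ turns at $v_j$ and has $2k=d+1$ edges. Apart from $v_j$ and the first vertex $x_d$ of the tooth, all its vertices are last children.

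*Let $d$ be even.* Teeth with smaller feet do not reach level $j+k$. So $a=e_{j+k}$ and $g(a)=e_{j+k+1}$. Teeth with feet at most $j$ do not reach level $j+k+1$, so $g(a)$ descends from $v_{j+1}$. The path from $a$ to $g(a)$ thus turns at $v_j$, has $2k+1=d+1$ edges, and has $x_d=v_{j+1}$. A non-last child among $x_0,\dots,x_{d-1}$ would have to be $v_{j'+1}$ for a foot $j'$ with $j<j'\le j+k$. The tooth with that foot would meet level $j+k+1$ to the right of $g(a)$, which is impossible. ∎

It remains to see which combs are trees of algebras.

**Lemma 4.** *A $d$-comb satisfies (C) if and only if*
$$j_0=0,\qquad j_i-j_{i-1}\le r\quad(1\le i\le u),\qquad L=j_u+r+1.$$

*Proof.* Let $1\le l<L$. For odd $d$ we have $e_l=v_l$, so (C) holds at $l$ exactly when some tooth meets both levels $l$ and $l+1$. For even $d$ the first vertex of level $l+1$ is a child of $v_l$, so (C) holds at $l$ exactly when some tooth meets level $l$.

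In both cases, (C) says that the sets $\{l: j_i<l\le j_i+r\}$ cover $\{1,\dots,L-1\}$. Given (1), this is equivalent to the stated conditions. ∎

Consequently, the linear Nakayama higher Auslander algebras of global dimension $d$ correspond bijectively to the sequences $(j_0,\dots,j_u)$, $u\geq0$, with
$$j_0=0,\qquad j_i-j_{i-1}\in\begin{cases}\{0,\dots,r\}&\text{if } d\text{ is odd},\\ \{1,\dots,r\}&\text{if } d\text{ is even}.\end{cases}\tag{3}$$

## 4. Proof of the Main Theorem

Let $A$ correspond to a sequence (3), and put $m=j_u$.

**Concavity.** Call $b<n$ an *ascent* if $\ell_{b+1}>\ell_b$ and a *descent* if $\ell_{b+1}<\ell_b$. We have
$$\ell_{b+1}-\ell_b=1-\bigl(f(b+1)-f(b)\bigr).$$
So the ascents are the non-last children. There is one for each tooth $i$, and it lies on level $j_i+1$.

A vertex $b<n$ is a descent exactly when $f(b)<a<f(b+1)$ for some $a$, that is, when $b=g(a)$ for a leaf $a$. By (2), the descents are the vertices $e_{j_i+r+1}$ other than $n$.

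If $m\le r$, all ascents are at most $e_{r+1}$ and all descents are at least $e_{r+1}$. If $m>r$, the descent $e_{r+1}$ precedes an ascent on level $m+1$. Therefore
$$A\text{ is concave}\iff m\le r.\tag{4}$$

**The invariant.** Consider two consecutive vertices of level $l$, and suppose the one farther from the spine lies on tooth $i$. The path between them turns at $v_{j_i}$. By Lemma 1, the simple module with these endpoints has projective dimension
$$2(l-j_i)-1.\tag{5}$$

Now assume $m\le r$. The first summit is $P=P_{b+1}$, where $b$ is the last ascent.

*For odd $d$*, we have $b=v_{m+1}-1$. Hence
$$P=[v_m,v_{m+1}],\qquad Z(A)=[v_m+1,v_{m+1}-1].$$
Since $m+1\le k$, level $m+1$ meets the teeth $0,\dots,u$ and then the spine. The interval $Z(A)$ runs along this level from tooth $0$ to tooth $u$. By (5), its characteristic is given by
$$c_i=2(m-j_{i-1})+1\qquad(1\le i\le u).\tag{6}$$

*For even $d$*, we have $b=v_{m+1}$. Hence
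$$P=[v_m,v_{m+1}+1],\qquad Z(A)=[v_m,v_{m+1}-1].$$
The interval $Z(A)$ runs along the whole of level $m$. Since $m\le k$, this level meets the spine and then the teeth $u-1,\dots,0$. By (5),
$$c_i=2(m-j_{u-i})-1\qquad(1\le i\le u).\tag{7}$$

In both cases the endpoints of $Z(A)$ lie on one level, so $Z(A)$ is odd or zero.

**The bijection.** Since $j_0=0$, the list $(m-j_0,\dots,m-j_{u-1})$ determines the feet. By (3) and (4), this list is an arbitrary weakly decreasing sequence in $\{0,\dots,r\}$ for odd $d$. For even $d$ it is an arbitrary strictly decreasing sequence in $\{1,\dots,r\}$. Formulas (6) and (7) carry these lists bijectively onto the sequences in the Main Theorem. ∎

## 5. Complements

Let $H$ be the concave higher Auslander algebra of global dimension $d$ with invariant $(c_1,\dots,c_u)$. Let $P$ and $Q$ be its first and last summits. There are $u+1$ ascents, so the summits have length $u+2$.

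The description of $P$ in Section 4, together with (5), gives $\operatorname{char}P=\mathbf z$, where
$$\mathbf z=(0,c_1,\dots,c_u,1)\quad(d\text{ odd}),\qquad \mathbf z=(c_1,\dots,c_u,0,1)\quad(d\text{ even}).$$

### The summits

Put $t=r-m\ge0$. If $u\ge1$, then $t=(d-c_1)/2$ for odd $d$ and $t=(d-c_u-1)/2$ for even $d$. If $u=0$, then $t=r$.

**Corollary 5** ([R2, Theorems 3 and 3′]). *For odd $d$, the algebra $H$ has $(u+2)t+1$ summits, and*
$$\operatorname{char}Q=(0,\,c_1+2t,\dots,c_u+2t,\,1+2t).$$
*For even $d$, it has $(u+2)t+u$ summits, and*
$$\operatorname{char}Q=(d-1,\,0,\,1+2t,\,c_1+2t+2,\dots,c_{u-1}+2t+2),$$
*to be read as $(d-1,0)$ if $u=0$.*

*Proof.* The index of $Q$ is the first descent, or $n$ if there is no descent. In either case it is $e_{r+1}$. Each of the levels $m+1,\dots,k$ has $u+2$ vertices.

For odd $d$, the summits are indexed by $v_{m+1}$ and the vertices of the $t$ levels $m+2,\dots,k$. Moreover $Q=[e_{k-1},e_k]$.

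For even $d$, level $k+1$ meets the spine and the teeth $u,\dots,1$, so it has $u+1$ vertices. The summits are indexed by all vertices of the levels $m+1,\dots,k+1$ except $v_{m+1}$. Since $|Q|=u+2$, we have $Q=[e_k-1,e_{k+1}]$, and $e_k$ lies on tooth $0$.

This gives both counts, and (5) gives both characteristics. ∎

### Ringel's construction

An algebra is *ascending* if its Kupisch series has no descent. The *ascent algebra* $A(\mathbf z)$ is the ascending algebra whose last projective has characteristic $\mathbf z$. For our $\mathbf z$, its existence and uniqueness are part of the proof below.

A simple module is *$d$-closed* if it embeds in a projective module or is the socle of a module of projective dimension at least $d$. The *$d$-cliff module* is the quotient of the last projective by its largest submodule having only $d$-closed composition factors. The *partial $d$-closure* is obtained by repeatedly adjoining a new last projective whose radical is the current $d$-cliff module, until that module is zero.

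**Corollary 6** ([R2, Theorems 2 and 2′]). *$H$ is the partial $d$-closure of $A(\mathbf z)$.*

*Proof.* Let $H_{\le b}$ be the algebra with Kupisch series $\ell_1,\dots,\ell_b$. Its modules have the same projective resolutions as they have over $H$. Write $P=P_s$. Then $H_{\le s}$ is ascending, and its last projective has characteristic $\mathbf z$.

*These properties determine $H_{\le s}$.* Consider the tree of any algebra with these properties, with last vertex $N$ and parent function $f$. Its root has at least two children. As there is no descent, all leaves are greater than $f(N)$. Note that a plane tree whose root branches and whose leaves lie on one level is determined by the distances between consecutive leaves. These distances say where consecutive paths to the root merge, and the largest is twice the depth.

For odd $d$, the sequence $\mathbf z$ says that the leaves $f(N)+1,\dots,N$ lie on one level, with consecutive distances $c_1+1,\dots,c_u+1,2$. This determines the tree.

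For even $d$, it says that the deepest level consists of two children $N-1,N$ of $f(N)$. After deleting them, the leaves are $f(N),\dots,N-2$. They lie on one level, with consecutive distances $c_1+1,\dots,c_u+1$. If $u=0$, only the root remains. Again the tree is determined. Thus $H_{\le s}=A(\mathbf z)$.

*The cliff modules.* Return to the tree of $H$, and let $s\le b\le n$. Put $w=f(b+1)$ if $b<n$, and $w=n$ if $b=n$. Since $b$ is not an ascent, $w>f(b)$.

The composition factors $[a,a+1]$ of $P_b$ with $a<w$ are $d$-closed over $H_{\le b}$. For $a=f(b)$ the factor is $\operatorname{soc}P_b$. For $f(b)<a<w$, the vertex $a$ is a leaf with $g(a)=b$, so $\operatorname{pd}[a,b]=d$. In particular, the $d$-cliff module is zero for $b=n$.

For $b<n$, the next factor $[w,w+1]$ is not $d$-closed over $H_{\le b}$. It embeds in no projective because $w>f(b)$. Each module $[w,y]$ with $y\le b$ equals $\Omega_H[y,b+1]$, so it has projective dimension less than $d$. The $d$-cliff module is therefore $[w,b]=\operatorname{rad}P_{b+1}$, and the construction passes from $H_{\le b}$ to $H_{\le b+1}$. ∎

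### Dropping concavity

**Corollary 7.** *The linear Nakayama higher Auslander algebras with $n$ simple modules and global dimension $d$ are in bijection with the compositions of $n-d-1$ into parts $q$ with $d/2<q\le d$.*

*Proof.* The comb given by (3) has
$$n=L+(u+1)k=d+1+\sum_{i=1}^u(k+j_i-j_{i-1}).$$
By (3), the summands range independently over the integers $q$ with $d/2<q\le d$. ∎
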